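# Convex hulls of generating operators: a short proof, without the Radon–Nikodým property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets, Martín, Merí and Quero proved that every representable contraction from $L_1(\mu)$ into a Banach space lies in the closed convex hull of the generating operators. We give a short proof directly from the definition, using a polar decomposition and a binary expansion. The method shows that representability, and hence the Radon–Nikodým property, is unnecessary. We also give a short proof of their finite-dimensional converse, which extends it from real to complex scalars.

## 1. Introduction

Banach spaces are nonzero, and real or complex. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. A *contraction* is a linear operator of norm at most one. For a contraction $G\colon X\to Y$ and $\delta>0$, put
$$\operatorname{att}(G,\delta)=\{x\in S_X:\ \|Gx\|>1-\delta\}.$$
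Following [1], we call $G$ *generating*, and write $G\in\operatorname{Gen}(X,Y)$, if
$$\overline{\operatorname{conv}}\,\operatorname{att}(G,\delta)=B_X\qquad\text{for every }\delta>0.$$
This forces $\|G\|=1$. An equivalent form used in [1] is that $\sup_{x\in\operatorname{att}(G,\delta)}\|Tx\|=\|T\|$ for all $\delta>0$ and all $T\in\mathcal L(X,Y)$. (Our definition clearly implies this. For the converse, take $T$ of rank one and apply Hahn–Banach.)

### Known results

The question is when
$$B_{\mathcal L(X,Y)}=\overline{\operatorname{conv}}\,\operatorname{Gen}(X,Y).\tag{$*$}$$
Recall that $T\colon L_1(\mu)\to Y$ is *representable* if $Tf=\int fg\,d\mu$ for some $g$ in the Bochner space $L_\infty(\mu,Y)$. In that case $\|T\|=\|g\|_\infty$. The main theorem on $(*)$ is the following. Statements and numbering from [1] refer to its arXiv version.

**Theorem 0** (Kadets–Martín–Merí–Quero [1, Theorem 4.10]). *Let $\mu$ be a finite measure and $Y$ a Banach space. Every representable contraction $L_1(\mu)\to Y$ belongs to $\overline{\operatorname{conv}}\,\operatorname{Gen}(L_1(\mu),Y)$. Consequently, $(*)$ holds for $X=L_1(\mu)$ if $Y$ has the Radon–Nikodým property.*

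They note that $\mu$ may be $\sigma$-finite, and they prove $(*)$ for $X=\ell_1(\Gamma)$ and all $Y$ [1, Proposition 4.12]. Conversely, they show that a *real* $n$-dimensional space $X$ satisfying $(*)$ for all $Y$ is isometric to $\ell_1^n$ [1, Proposition 4.14]. I know of no other proofs or improvements of these results. The later paper [2] pursues a different direction, the relative norm and relative spear operators.

### What is new

The proof of Theorem 0 in [1] has three ingredients:

- a characterization of generating operators by spear sets in the dual space (Proposition 2.1, Theorem 2.16, Corollary 2.17);
- a description of the spear sets of $L_\infty(\mu)$ (Proposition 2.24, Corollary 2.25);
- a decomposition in $L_\infty(\mu,Y)$, proved by an induction followed by an approximation (Lemma 4.11).

Section 2 contains a complete proof that uses none of them. One observation about indicator functions replaces the first two, and the binary expansion of a real number replaces the third. With one more lemma, in Section 3, the proof gives a stronger statement.

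**Theorem A.** *Let $\mu$ be any measure with $L_1(\mu)\neq\{0\}$, and let $Y$ be any Banach space. Every contraction $T\colon L_1(\mu)\to Y$ can be written as*
$$T=\sum_{k=1}^\infty 2^{-k}G_k\qquad\text{with every }G_k\text{ generating}.$$
*In particular, $(*)$ holds for $X=L_1(\mu)$. For complex scalars, $T$ is also the mean of two generating operators.*

The proof of the converse in [1] uses almost CL-spaces, the numerical index and a theorem of McGregor to show first that $B_X$ is a polytope. That step needs real scalars. Section 4 replaces it by an explicit norm.

**Theorem B.** *Let $X$ be a real or complex space of dimension $n$. If $(*)$ holds for every $n$-dimensional $Y$, then $X$ is isometric to $\ell_1^n$.*

Section 5, which is independent of the rest, gives condensed proofs of the other two theorems of [1].

**Credit.** Taking a polar decomposition and then averaging the positive factor is a classical device in operator algebras, familiar from work around the Russo–Dye theorem; see [3]. Normalizing $g$ and changing signs already occurs in [1, Lemma 4.11]. The idea of renorming $X$ so that the identity becomes an extreme contraction comes from [1, Proposition 4.14].

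## 2. Proof of Theorem 0

Let $(\Omega,\Sigma,\mu)$ be a finite measure space. We identify $L_1(\mu)^*$ with $L_\infty(\mu)$ through the pairing $\int fh\,d\mu$. For $h\in L_\infty(\mu)$, let $M_h$ denote multiplication by $h$ on $L_1(\mu)$.

**Lemma 1.** *Let $U\colon L_1(\mu)\to Y$ be a contraction. If $\sup_n\operatorname{Re}U^*y_n^*=1$ a.e. for some sequence $(y_n^*)$ in $B_{Y^*}$, then $U$ is generating.*

*Proof.* Fix $\delta>0$. The sets $A_n=\{\operatorname{Re}U^*y_n^*>1-\delta\}$ cover almost all of $\Omega$. Call a measurable set $E$ *good* if it has positive measure and lies in some $A_n$. Then
$$\|U\mathbf 1_E\|\ge\int_E\operatorname{Re}U^*y_n^*\,d\mu>(1-\delta)\mu(E),$$
so every unimodular multiple of $\mathbf 1_E/\mu(E)$ belongs to $\operatorname{att}(U,\delta)$.

A norm-one simple function $\sum_j c_j\mathbf 1_{E_j}$ with disjoint good sets $E_j$ is a convex combination of such multiples, with weights $|c_j|\mu(E_j)$. These simple functions are dense in the unit sphere, because the $A_n$ cover almost all of $\Omega$. Hence $\overline{\operatorname{conv}}\,\operatorname{att}(U,\delta)$ is the whole unit ball. ∎

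*Proof of Theorem 0.* Let $Tf=\int fg\,d\mu$ with $\|g\|_\infty\le1$.

**Step 1: polar decomposition.** Write $g=ru$, where $r(t)=\|g(t)\|\in[0,1]$ and $\|u(t)\|=1$. On $\{r=0\}$, take $u$ to be a fixed unit vector. Put $Uf=\int fu\,d\mu$, so that $T=UM_r$.

The function $u$ is essentially separably valued, so some sequence $(y_n^*)$ in $B_{Y^*}$ satisfies $\sup_n\operatorname{Re}y_n^*(u(t))=\|u(t)\|=1$ a.e. Since $U^*y^*=y^*\circ u$, Lemma 1 shows that $U$ is generating.

**Step 2: binary expansion.** Let $b_k(t)\in\{0,1\}$ be the binary digits of $(1+r(t))/2$, always using the nonterminating expansion. The functions $s_k=2b_k-1$ are measurable, take the values $\pm1$, and satisfy $r=\sum_{k\ge1}2^{-k}s_k$ uniformly. Therefore
$$T=UM_r=\sum_{k=1}^\infty2^{-k}\,UM_{s_k}$$
in operator norm. Each $M_{s_k}$ is a surjective isometry of $L_1(\mu)$, so each $UM_{s_k}$ is generating. Thus $T\in\overline{\operatorname{conv}}\,\operatorname{Gen}(L_1(\mu),Y)$.

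The last assertion follows because, when $Y$ has the Radon–Nikodým property with respect to $\mu$, every operator $L_1(\mu)\to Y$ is representable [4, p. 63, Theorem 5]. ∎

## 3. Proof of Theorem A

Representability was used only in Step 1, and the conclusion of that step holds for every contraction.

**Lemma 2.** *Let $\mu$ be finite. Every contraction $T\colon L_1(\mu)\to Y$ factors as $T=UM_r$, with $U$ generating and $0\le r\le1$.*

*Proof.* We use the standard construction of an essential supremum. Choose a sequence $(y_n^*)_{n\ge1}$ in $B_{Y^*}$ for which
$$r=\sup_{n\ge1}\operatorname{Re}T^*y_n^*$$
has the largest possible integral. The maximum is attained because countably many sequences can be merged into one.

By maximality, $\operatorname{Re}T^*y^*\le r$ a.e. for each $y^*\in B_{Y^*}$. Applying this to $\theta y^*$, for $\theta$ in a countable dense set of unimodular scalars, gives $|T^*y^*|\le r$ a.e. Hence $0\le r\le1$ and
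$$\|Tf\|\le\int r|f|\,d\mu\qquad(f\in L_1(\mu)).\tag{1}$$

Let $Z=\{r=0\}$, and fix $y_0\in S_Y$ and $y_0^*\in S_{Y^*}$ with $y_0^*(y_0)=1$. For $f,h\in L_1(\mu)$ with $h$ vanishing off $Z$, define
$$U(rf+h)=Tf+\Big(\int h\,d\mu\Big)y_0 .$$
By (1), the right side has norm at most $\|rf\|_1+\|h\|_1=\|rf+h\|_1$. So $U$ is well defined and contractive. Its domain is dense, since for each $\varepsilon>0$ it contains all integrable functions vanishing on $\{0<r<\varepsilon\}$. Thus $U$ extends to a contraction on $L_1(\mu)$, and $T=UM_r$.

Since $T^*y_n^*=r\,U^*y_n^*$, we have $\sup_{n\ge1}\operatorname{Re}U^*y_n^*=1$ a.e. off $Z$. On $Z$ we have $U^*y_0^*=1$ a.e. Lemma 1, applied to $(y_n^*)_{n\ge0}$, shows that $U$ is generating. ∎

*Proof of Theorem A.* If $\mu$ is finite, Lemma 2 and Step 2 give the series. For complex scalars, $w=r+i\sqrt{1-r^2}$ is unimodular, so
$$T=\tfrac12\,(UM_w+UM_{\bar w})$$
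is the mean of two generating operators.

For general $\mu$, take a maximal family $(\Omega_\alpha)$ of sets of finite positive measure with pairwise null intersections. The support of an integrable function is $\sigma$-finite, so it meets only countably many $\Omega_\alpha$ in positive measure. By maximality, these cover the support up to a null set. Hence $L_1(\mu)$ is the $\ell_1$-sum of the spaces $L_1(\Omega_\alpha)$.

Write $T|_{L_1(\Omega_\alpha)}=\sum_k2^{-k}G_{k,\alpha}$ with each $G_{k,\alpha}$ generating. Let $G_k$ be the contraction on $L_1(\mu)$ that equals $G_{k,\alpha}$ on each $L_1(\Omega_\alpha)$. Then $T=\sum_k2^{-k}G_k$. For every $\delta>0$, the set $\overline{\operatorname{conv}}\,\operatorname{att}(G_k,\delta)$ contains the unit ball of every summand, and therefore that of the $\ell_1$-sum. So $G_k$ is generating. The two-term decompositions are assembled in the same way. ∎

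Counting measure gives the case $X=\ell_1(\Gamma)$.

## 4. Proof of Theorem B

A point $e\in B_X$ is *exposed* by $f\in S_{X^*}$ if $e$ is the only point of $B_X$ at which $\operatorname{Re}f=1$.

The exposed points span $X$, by the classical farthest-point argument. Indeed, let $f\in S_{X^*}$, and take a Euclidean norm with $\|x\|_2<1$ on $B_X$. Let $e$ maximize the Euclidean norm $(|f(x)|^2+\|x\|_2^2)^{1/2}$ over $B_X$. Then $e$ is exposed, by Cauchy–Schwarz. The maximum exceeds $1$, so $f(e)\neq0$. Thus no nonzero functional vanishes on all exposed points.

Choose a basis $e_1,\dots,e_n$ of $X$ with $e_j$ exposed by $f_j$. Let $Y$ be the vector space $X$ with the norm
$$\|x\|_Y=\tfrac12\Big(\|x\|+\max_j|f_j(x)|\Big).$$
Then $|f_j(x)|\le\|x\|_Y\le\|x\|$, so the identity $I\colon X\to Y$ is a contraction. The formula gives two further facts.

- **(a)** If $\|y\|_Y\le1$ and $\operatorname{Re}f_j(y)=1$, then $\|y\|\le1$, and so $y=e_j$.
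- **(b)** If $\|x\|=\|x\|_Y=1$, then $|f_j(x)|=1$ for some $j$, and so $x$ is a unimodular multiple of $e_j$.

Put $\Phi(S)=\sum_j\operatorname{Re}f_j(Se_j)$. On the compact set $B_{\mathcal L(X,Y)}$ we have $\Phi\le n$, and by (a) equality holds exactly at $I$. By $(*)$, there are generating operators $G_m$ with $\Phi(G_m)\to n$. Compactness gives $G_m\to I$.

Now fix $x^*\in X^*$. Since $G_m$ is generating, we can choose $x_m\in\operatorname{att}(G_m,1/m)$ with $|x^*(x_m)|\to\|x^*\|$. A cluster point $x$ of $(x_m)$ satisfies $\|x\|=\|x\|_Y=1$ and $|x^*(x)|=\|x^*\|$. By (b),
$$\|x^*\|=\max_j|x^*(e_j)|.$$
So the adjoint of the linear bijection $\ell_1^n\to X$, $a\mapsto\sum_ja_je_j$, is an isometry. The bijection is therefore an isometry too. ∎

## 5. The two theorems of [1] on spear sets

Nothing above uses spear sets. For completeness, we derive Theorems 2.16 and 3.5 of [1] from one estimate. The argument starts from the same identity as [1], and only its condensed form is new.

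For $0<\rho\le1$, a norm-one operator $G\colon X\to Y$ is *$\rho$-generating* if $\rho B_X\subseteq\overline{\operatorname{conv}}\,\operatorname{att}(G,\delta)$ for all $\delta>0$. For nonempty $F\subseteq B_{X^*}$, put
$$N_F(x^*)=\max_{|\theta|=1}\ \sup_{f\in F}\|f+\theta x^*\|.$$
Always $N_F(x^*)\le1+\|x^*\|$, and $F$ is a *spear set* if equality holds for all $x^*\in X^*$.

**Proposition 3.** *Suppose that $\|G\|=1$ and $\|Gx\|=\sup_{f\in F}|f(x)|$ for all $x\in X$. Then $G$ is $\rho$-generating if and only if $N_F(x^*)\ge1+\rho\|x^*\|$ for all $x^*\in X^*$.*

*Proof.* Let $m_\delta(x^*)=\sup\{|x^*(x)|:x\in\operatorname{att}(G,\delta)\}$. By Hahn–Banach, $G$ is $\rho$-generating if and only if $m_\delta(x^*)\ge\rho\|x^*\|$ for all $\delta$ and $x^*$. Interchanging suprema gives $N_F(x^*)=\sup_{x\in S_X}(\|Gx\|+|x^*(x)|)$. Splitting $S_X$ into $\operatorname{att}(G,\delta)$ and its complement, we get
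$$1-\delta+m_\delta(x^*)\le N_F(x^*)\le\max\{1+m_\delta(x^*),\ 1-\delta+\|x^*\|\}.$$
The left inequality, with $\delta\to0$, proves necessity. For sufficiency we may assume $\|x^*\|=\delta$, by homogeneity. The right inequality then gives $1+\rho\|x^*\|\le N_F(x^*)\le1+m_\delta(x^*)$. ∎

Taking $F=G^*(\mathcal A)$, where $\mathcal A\subseteq B_{Y^*}$ is one-norming for $Y$, gives the adjoint characterization [1, Theorem 2.16].

**Corollary 4** ([1, Theorem 3.5]). *A Banach space $X$ is the domain of a generating operator that does not attain its norm if and only if some spear set $F\subseteq B_{X^*}$ satisfies $\sup_{f\in F}|f(x)|<1$ for every $x\in S_X$.*

*Proof.* Given $G$, take $F=G^*(B_{Y^*})$. Given a spear set $F$, define $G\colon X\to\ell_\infty(F)$ by $Gx=(f(x))_{f\in F}$, so that $\|G\|=N_F(0)=1$. In both cases $\|Gx\|=\sup_{f\in F}|f(x)|$, and Proposition 3 with $\rho=1$ applies. ∎

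## References

[1] V. Kadets, M. Martín, J. Merí and A. Quero, *Generating operators between Banach spaces*, Rev. R. Acad. Cienc. Exactas Fís. Nat. Ser. A Mat. **118** (2024), article 90; arXiv:2306.02645.

[2] *On the geometry of $G$-norm*, preprint, arXiv:2603.20796 (2026).

[3] R. V. Kadison and G. K. Pedersen, *Means and convex combinations of unitary operators*, Math. Scand. **57** (1985), 249–266.

[4] J. Diestel and J. J. Uhl, Jr., *Vector Measures*, Mathematical Surveys 15, American Mathematical Society, 1977.
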